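\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\pen}{pen}

\title{\bfseries Distributed Coloring at the Degeneracy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sequential greedy algorithm colors every $d$-degenerate graph with $d+1$
colors, and $d+o(d)$ colors can be achieved in the streaming and massively
parallel models. In the \LOCAL{} model, the known polylogarithmic-time algorithms
guarantee about $2d$ colors. The factor $2$ cannot be avoided by any fast
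algorithm that ranks the nodes and pays one color for each higher-ranked neighbor.

We remove this factor. For every $\eps>0$, we give a deterministic \LOCAL{}
algorithm that colors every $n$-node $d$-degenerate graph with
$(1+\eps)d+O_\eps(1)$ colors in $\polylog n$ rounds. The leading constant is
optimal. There is no assumption on the maximum degree, and $d$ may be a constant
independent of $n$. As a consequence, graphs whose balls of polylogarithmic radius
are $d$-degenerate have chromatic number at most $d+o(d)$, although their
degeneracy can be $2d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a network has grown one computer at a time, and that each newcomer
was linked to at most $d$ of the computers already present. We want to assign time
slots so that linked computers never share a slot. If the order of arrival is on
record, then $d+1$ slots suffice: go through the computers in that order and give
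each a slot that its older neighbors do not use. Now suppose that the record is
lost, and that every computer must choose its slot after seeing only a small part
of the network.

Graphs that can be built in this way are called \emph{$d$-degenerate}, and an
assignment of slots is a proper coloring. We ask the following question:
\emph{How many colors does a polylogarithmic-time distributed algorithm need on
$d$-degenerate graphs?}

\subparagraph*{Distributed coloring and the factor 2.}
Barenboim and Elkin~\cite{BE10} color graphs of arboricity $a$ with about
$(2+\eps)a$ colors, and Aboulker, Bonamy, Bousquet and Esperet~\cite{ABBE19}
reduce this to $2a$ for $a\ge2$. In terms of $a$ this is best possible, because of
cliques. A $d$-degenerate graph can have arboricity $d$, however, and then these
bounds are twice the sequential one. We are not aware of an earlier
polylogarithmic-time algorithm with a leading constant below $2$ for general
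$d$-degenerate graphs.

\subparagraph*{The obstacle.}
The order behind the greedy algorithm is a global object. The $d$-th power of a
path is $d$-degenerate, but locally it looks like the $d$-th power of a cycle, whose
degeneracy is $2d$. A cluster of small diameter can find a good order for itself,
but two neighboring clusters may choose opposite orders. The nodes between them
then have $2d$ colored neighbors.

\subsection{Our Contribution}

We show that the sequential bound can nevertheless be matched asymptotically.

\begin{theorem}[Degeneracy Coloring]\label{thm:main}
There is an absolute constant $c$ with the following property. For every
$\eps\in(0,1]$ there are $d_0$ and a deterministic \LOCAL{} algorithm that, for
every $d\ge d_0$, colors every $n$-node $d$-degenerate graph with at most
$(1+\eps)d$ colors in $O_\eps(\log^c n)$ rounds.
\end{theorem}

For $d<d_0$, the algorithm of~\cite{BE10} uses at most $3d_0$ colors and
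$O_\eps(\log n)$ rounds. So $(1+\eps)d+O_\eps(1)$ colors suffice for all $d$, and
letting $\eps$ tend to $0$ slowly with $d$ gives $d+o(d)$ colors in $\polylog n$
rounds. The clique $K_{d+1}$ shows that the leading constant is optimal. As a
special case, graphs of treewidth $t$ can be colored with $t+o(t)$ colors.

The algorithm uses degeneracy only inside clusters of small diameter. This gives a
purely combinatorial consequence.

\begin{corollary}[Locally Degenerate Graphs]\label{cor:local}
There is an absolute constant $c'$ such that the following holds for
$d\ge d_0(\eps)$. If every ball of radius $c'\log n\cdot\log^{37}d$ in an $n$-node
graph $G$ induces a $d$-degenerate graph, then $\chi(G)\le(1+\eps)d$.
\end{corollary}

\subparagraph*{Synchronized systems.}
We outline the proof informally. Split the nodes and the colors at random into many
small groups. Each group gets its own clustering and is colored greedily inside
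clusters. Different groups have their cluster boundaries in different places, so a
node rarely suffers from a boundary. If $d$ is at least a large power of $\log n$,
independent clusterings and a union bound make this work.

For smaller $d$ there are too few groups. Somewhere in the graph most of the
boundaries coincide, and the Lov\'asz Local Lemma does not help, because a single
cluster affects an unbounded number of nodes. We construct dependent clusterings
instead. In a graph of maximum degree $O(d)$, we compute $\Theta(d/\log^2 d)$
clusterings such that \emph{every} edge is cut in only a vanishing fraction of
them. At the same time we split every node's list of colors almost evenly among the
groups. We call the result a \emph{synchronized system} (Lemma~\ref{lem:sync}).

\subparagraph*{Unbounded degrees.}
To handle general graphs, we arrange the nodes in $O(\log n)$ levels so that any
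constant number of consecutive levels induces a graph of maximum degree $O(d)$
(Lemma~\ref{lem:orders}). We slide a window down the levels and color a small
fraction of the window at each position. A node loses uncolored neighbors slightly
faster than it loses colors. When it leaves the window, it is easy to color.

\subparagraph*{Limitations.}
Appendix~\ref{app:lower} records that exactly $d+1$ colors require $\Omega(n/d)$
rounds. By Linial's bound for trees~\cite{Lin92}, $O(d)$ colors require
$\Omega(\log n/\log d)$ rounds for $d\geq2$. We do not determine the second-order
term, and in particular we do not know whether $d+O(1)$ colors are possible. Our
constants $c$ and $d_0$ are large, and the algorithm uses large messages and
unbounded local computation.

\subsection{Related Work}

Besides~\cite{BE10,ABBE19}, faster algorithms for arboricity-dependent coloring
were given by Ghaffari and Lymouri~\cite{GL17} and by Ghaffari and
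Kuhn~\cite{GK21}. Their bounds on the number of colors are at least $2a$. A ratio
of $1+\eps$ was known for special classes. Konrad and Zamaraev~\cite{KZ22} obtain
it for chordal graphs. Lakis, Lengler and Pittet~\cite{LLP26} obtain it for
hyperbolic random graphs, where sorting by degree gives an almost optimal order.

Bera, Chakrabarti and Ghosh~\cite{BCG20} achieve $d+o(d)$ colors in the streaming,
query and massively parallel models, and in the congested clique when
$d=\omega(\log^2n)$. Their result for the \LOCAL{} model uses many more colors.
Theorem~\ref{thm:main} is the \LOCAL{} counterpart of their $d+o(d)$ bounds.
Degeneracy cannot be replaced by chromatic number in it: for constant
$\chi\ge2$, coloring $\chi$-colorable graphs with any constant number of colors
takes polynomially many rounds~\cite{CR24}.

Our proof borrows several ideas. Splitting a degenerate graph at random into parts
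of proportionally smaller degeneracy is the main tool of~\cite{BCG20}. Many
independent clusterings are used for fractional coloring by Balliu, Kuhn and
Olivetti~\cite{BKO21}. Coloring a small fraction at a time is the semi-random
method, see~\cite{MR02}. We round distributions by correlated
sampling~\cite{Bro97,KT02,Hol07}. Averaging over radii to turn a cover of small
multiplicity into slowly varying distributions is modeled on an argument of
Ozawa~\cite{Oza12} in coarse geometry. In that area, bounded partitions of spaces
with Property~A are also studied by Guo, Li, Zhang and Zhu~\cite{GLZZ26}, whose
results we do not use.

\subparagraph*{Roadmap.}
Section~\ref{sec:defs} gives definitions and the tools that we cite.
Section~\ref{sec:orders} constructs the levels and the local orders.
Section~\ref{sec:color} defines synchronized systems and proves
Theorem~\ref{thm:main}. The construction of synchronized systems and the lower
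bounds are in the appendix.

\section{Problem Statement, Definitions, and Notation}\label{sec:defs}

A graph is \emph{$d$-degenerate} if its nodes can be ordered so that each has at
most $d$ earlier neighbors. We write $[m]=\{1,\dots,m\}$, and $N(v)$ for the
neighborhood of $v$ in the input graph $G=(V,E)$. The \emph{weak diameter} of a set
of nodes is the largest distance in $G$ between two of its members. An
\emph{ordered partition} is a partition of $V$ into \emph{clusters}, together with
a linear order on each cluster.

\subparagraph*{The LOCAL model~\cite{Lin92}.}
The nodes of $G$ have distinct $O(\log n)$-bit identifiers and know $n$ and $d$. In
each round they exchange messages of any size with their neighbors and compute
without restriction. At the end, each node outputs its color. We say that a
computation is \emph{fast} if it takes $O_\eps(\log^cn)$ rounds for an absolute
constant $c$. An event holds \emph{with high probability} (w.h.p.) if it fails with
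probability at most $n^{-4}$.

\subparagraph*{Tools.}
We use the inequalities of Chernoff, Hoeffding and McDiarmid, and the following
results.

\begin{fact}[Miller, Peng and Xu~\cite{MPX13}]\label{f:mpx}
For $1/n\le\xi\le1/2$, a randomized $O(\xi^{-1}\log n)$-round algorithm partitions
$V$ into clusters of weak diameter $O(\xi^{-1}\log n)$ so that each edge is cut
with probability at most $\xi$.
\end{fact}

The diameter bound can be taken to hold always, by capping the exponential shifts
of~\cite{MPX13} at $O(\xi^{-1}\log n)$.

\begin{fact}[Moser and Tardos~\cite{MT10}]\label{f:lll}
Let each node hold an independent random variable and at most one bad event,
determined by the variables in its closed neighborhood. Suppose that each bad event
has probability at most $p$ and shares variables with at most $D$ others, where
$2ep(D+1)\le1$. Then a fast randomized algorithm w.h.p.\ finds values that avoid
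all bad events.
\end{fact}

\begin{fact}[\cite{GKM17,GHK18,RG20}]\label{f:seq}
(a) Consider tasks, each of which reads and writes only within a set of weak
diameter $\polylog n$, and which may be executed one by one in any order. A fast
deterministic algorithm simulates such an execution.

(b) If a fast randomized algorithm finds a proper $k$-coloring of every graph in a
class with probability greater than $1-1/n$, then a fast deterministic algorithm
finds one as well.
\end{fact}

\subparagraph*{Parameters and notation.}
We fix $\eps\in(0,1]$. We assume throughout that $d$ is sufficiently large in terms
of $\eps$ and, without loss of generality, that $d\le n$. The symbols $O(\cdot)$,
$\Omega(\cdot)$ and $o(\cdot)$ may depend on $\eps$ but not on $n$ or $G$, and
$o(\cdot)$ refers to $d\to\infty$. Put
\[
k=\lfloor(1+\eps)d\rfloor,\quad \beta=\frac{\eps}{10},\quad
\delta=\frac{\beta}{10},\quad \lambda=\lceil\ln d\rceil,\quad
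\xi=\lambda^{-37},\quad \rho=\frac{\lambda^2}{d},\quad
T=\Big\lfloor\frac{\delta}{\rho}\Big\rfloor .
\]
The palette is $[k]$. The number of groups will be $T=\Theta(d/\lambda^2)$, and
each group will receive about a $\rho$ fraction of the colors.

\section{Random Local Orders}\label{sec:orders}

Our substitute for the global order is a random ordered partition $\omega$. The set
$Q_\omega(v)$ below consists of the neighbors for which $v$ keeps a color in
reserve.

\begin{lemma}[Levels and Orders]\label{lem:orders}
Let $K=\exp(8/(\beta\delta))$. There are integer \emph{levels}
$0\le\ell(v)\le\log_2(2n)$, a random ordered partition $\omega$, and random sets
$Q_\omega(v)\subseteq N(v)$ such that the following hold for every node $v$.
\begin{itemize}
\item[(O1)] Clusters have weak diameter $O(\xi^{-1}\log n)$, and each edge is cut
with probability at most $\xi$.
\item[(O2)] $Q_\omega(v)$ contains all neighbors that precede $v$ in its cluster and
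all neighbors of level at least $\ell(v)+2$. It contains no node of level at most
$\ell(v)-2$.
\item[(O3)] $\Pr[\,|Q_\omega(v)|>(1+\beta)d\,]\le\delta/2$.
\item[(O4)] For every integer $j\ge-1$, at most $4K^{j+1}d$ neighbors of $v$ have
level at least $\ell(v)-j$.
\end{itemize}
The levels are deterministic. There are fast algorithms that compute them, sample
$\omega$, and let each node $v$ learn the distribution of $Q_\omega(v)$.
\end{lemma}

\begin{proof}
Sample a partition by Fact~\ref{f:mpx}, which gives (O1). On each cluster take the
lexicographically first order $\pi$ in which every node has at most $d$ earlier
neighbors. Call $v$ a \emph{parent} of $u$ if they are adjacent, lie in the same
cluster, and $v$ precedes $u$ in $\pi$. Let $a(u,v)$ be the probability that $v$ is
a parent of $u$. Then
\[
\sum_{v}a(u,v)\le d\quad\text{for every }u,\qquad
a(u,v)+a(v,u)\ge1-\xi\quad\text{for every edge }uv .
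\]

\textbf{Weights and levels.}
Define $(Af)(v)=\sum_u a(u,v)f(u)$, so that $\|Af\|_1\le d\|f\|_1$. With
$I=\lceil\log_2n\rceil$, let $W=\sum_{i=0}^{I}(A/2d)^i\mathbf 1$. Then
$1\le W\le 2n$. Every entry of $(A/2d)^{I+1}\mathbf 1$ is at most $n2^{-I-1}\le1$.
Hence $(A/2d)W\le W$, that is,
\begin{equation}\label{eq:W}
\sum_u a(u,v)W(u)\le 2d\,W(v)\qquad\text{for every }v.
\end{equation}
Let $m\ge1$, and sum $a(u,v)+a(v,u)\ge1-\xi$ over the neighbors $u$ of $v$ with
$W(u)\ge W(v)/m$. By~\eqref{eq:W}, the number of these neighbors is at most
$(2md+d)/(1-\xi)\le4md$. Setting $\ell(v)=\lfloor\log_KW(v)\rfloor$ and
$m=K^{j+1}$ gives (O4).

\textbf{Orders.}
Each cluster draws an independent uniform offset $x\in[0,1)$ and assigns to every
node $u$ the \emph{band} $b(u)=\lfloor\log_KW(u)+x\rfloor\in\{\ell(u),\ell(u)+1\}$.
It orders its own nodes by decreasing band, and by $\pi$ within a band. This defines
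$\omega$. Using the offset of the cluster of $v$, let $Q_\omega(v)$ consist of all
neighbors $u$ with $b(u)>b(v)$ and all parents $u$ of $v$ with $b(u)=b(v)$. Then
(O2) holds.

For (O3), we count the members of $Q_\omega(v)$ that are not parents of $v$. Such a
node $u$ has $b(u)>b(v)$, and so $W(u)>W(v)$. There are at most $4d$ neighbors of
this weight. Each of them is a non-parent with probability
$1-a(v,u)\le a(u,v)+\xi$. Given the partition, it has $b(u)>b(v)$ with probability
at most $\min\{1,\log_K(W(u)/W(v))\}$. By~\eqref{eq:W}, the expected count is at
most
\[
\sum_u a(u,v)\frac{W(u)}{W(v)\ln K}+4d\xi\le\frac{2d}{\ln K}+4d\xi
\le\frac{\beta\delta d}{2}.
\]
Since $v$ has at most $d$ parents, Markov's inequality gives (O3).

\textbf{Runtime.}
The distribution of the cluster of a node is determined by a ball of radius
$O(\xi^{-1}\log n)$ around it. So the values $a(u,v)$ can be computed fast. Computing
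$W$ takes $I$ further rounds, and the remaining claims follow in the same way.
\end{proof}

This is the only place where we use that $G$ is $d$-degenerate.

\section{Distributed Computation of Colorings}\label{sec:color}

In this section we prove Theorem~\ref{thm:main}. We first show how to color a small
fraction of a graph of maximum degree $O(d)$ with almost no waste of colors. We then
apply this step to windows of consecutive levels.

\subsection{Synchronized Systems}

\begin{definition}[Instance]
Let $\Gamma\ge1$ and $\sigma>0$ be constants that depend only on $\eps$. An
\emph{instance} is an induced subgraph $F$ of $G$ of maximum degree at most
$\Gamma d$, with lists $\Lambda(v)\subseteq[k]$, that has the following property.
Call $v\in V(F)$ \emph{good} in $\omega$ if
\[
|\Lambda(v)|\ \ge\ (1+2\beta)\cdot
\big|\{u\in N(v)\cap V(F): u\text{ precedes }v\text{ in its cluster}\}\big|+\sigma d ,
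\]
and \emph{bad} otherwise. We require every node of $F$ to be good with probability
at least $1-\delta$.
\end{definition}

A \emph{piece} is a subset of $V(F)$ that lies in one cluster of a specified
outcome of $\omega$. It inherits the order of that cluster, and its nodes are good
or bad as they are in that outcome.

\begin{definition}[Synchronized System]
A \emph{synchronized system} gives each $v\in V(F)$ a map
$\tau_v:[k]\to\{0\}\cup[T]$ and, for each $t\in[T]$, a value $\kappa_v(t)$ that is
either a piece containing $v$ or the symbol $\bot$. With
$\Lambda_t(v)=\{c\in\Lambda(v):\tau_v(c)=t\}$, we require the following.
\begin{itemize}
\item[(S1)] For every edge $uv$ of $F$, the maps $\tau_u,\tau_v$ differ on at most
$k/\lambda^4$ colors, and the maps $\kappa_u,\kappa_v$ differ on at most
$T/\lambda^4$ indices.
\item[(S2)] For every $v$, we have
$\sum_{t=1}^T\big||\Lambda_t(v)|-\rho|\Lambda(v)|\big|\le4d/\lambda$.
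\item[(S3)] For every $v$ and all but $6\delta T$ indices $t$, the value
$\kappa_v(t)$ is a piece in which $v$ is good.
\end{itemize}
\end{definition}

In the view of $v$, group $t$ owns the colors $\tau_v^{-1}(t)$ and uses the order of
$\kappa_v(t)$. The colors with $\tau_v(c)=0$ are saved for later. The next lemma is
proved in Appendix~\ref{app:sync}.

\begin{lemma}[Synchronization]\label{lem:sync}
A fast randomized algorithm w.h.p.\ computes a synchronized system for any given
instance.
\end{lemma}

\subsection{Coloring a Fraction of the Nodes}

\begin{lemma}[Partial Coloring]\label{lem:nibble}
Let $(F,\Lambda)$ be an instance, and let $F'\supseteq F$ be an induced subgraph of
$G$ of maximum degree at most $\Gamma d$. Let each node $v$ of $F'$ name at most
three \emph{tests}, where a test is a distribution on subsets of $N(v)\cap V(F)$. A
fast randomized algorithm w.h.p.\ finds a set $S\subseteq V(F)$ and a proper coloring
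of $F[S]$ from the lists such that the following hold.
\begin{itemize}
\item[(P1)] For every $v\in V(F)$, at most $\delta|\Lambda(v)|+o(d)$ colors of
$\Lambda(v)$ appear on $N(v)\cap S$.
\item[(P2)] For every test, a set $Y$ drawn from it satisfies, with probability at
least $1-1/d$,
\begin{equation}\label{eq:test}
(1+\beta)\delta|Y|-d/\lambda\ \le\ |Y\cap S|\ \le\ 2\delta|Y|+d/\lambda .
\end{equation}
\end{itemize}
\end{lemma}

Note that a test consisting of one fixed set satisfies~\eqref{eq:test} outright.

\begin{proof}
Compute a synchronized system by Lemma~\ref{lem:sync}. In this proof, ``neighbor''
means a neighbor that lies in $F$. Let $p=(1+2\beta)\rho$, and for $v\in V(F)$ and
$t\in[T]$ put
\[
f(v,t)=p\sum_{u\in N(v)\cap V(F)}\Big(\mathbf 1[\kappa_u(t)\ne\kappa_v(t)]
+\big|\{c:\tau_v(c)=t\ne\tau_u(c)\}\big|\Big).
\]
Call $t\in[T]$ \emph{fit} for $v$ if
\[
\kappa_v(t)\text{ is a piece in which $v$ is good},\qquad
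|\Lambda_t(v)|\ge\rho|\Lambda(v)|-\sigma\lambda^2/4,\qquad f(v,t)\le\lambda .
\]
By (S3), at most $6\delta T$ indices violate the first condition. By (S2), only
$O(d/\lambda^3)=o(T)$ violate the second. By (S1), we have
$\sum_tf(v,t)\le p\,\Gamma d\,(T+k)/\lambda^4=O(T)$, so only $o(T)$ violate the
third. Thus at least $(1-7\delta)T$ indices are fit for $v$.

\textbf{Selection.}
Every $v\in V(F)$ independently draws $t(v)$, which equals each $t\in[T]$ with
probability $p$ and is $0$ otherwise. Let $S$ be the set of nodes $v$ for which
$t(v)$ is fit. The events $v\in S$ are independent. Their probabilities are at most
$pT\le2\delta$ and at least
\[
(1-7\delta)pT=(1-0.7\beta)(1+2\beta)(\delta-o(1))\ge(1+\beta)\delta,
\]
where we used $\beta\le0.1$.

Let $v\in S$ and $t=t(v)$. A neighbor $u$ is a \emph{rival} of $v$ if one of the
following holds:
\begin{itemize}
\item[(i)] $t(u)=t$, and $u$ precedes $v$ in the piece $\kappa_v(t)$;
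\item[(ii)] $t(u)=t$ and $\kappa_u(t)\ne\kappa_v(t)$;
\item[(iii)] $t(u)\notin\{0,t\}$, and some color $c$ has $\tau_v(c)=t$ and
$\tau_u(c)=t(u)$.
\end{itemize}
For any $v\in V(F)$, a neighbor $u$ is \emph{stray} for $v$ if $t(u)\ne0$ and some
color $c$ has $\tau_v(c)=0$ and $\tau_u(c)=t(u)$.

\textbf{Bad events.}
We avoid three events at a node $v$. The first two concern only nodes of $F$.

\emph{First: $v\in S$, and $v$ has at least $|\Lambda_{t(v)}(v)|$ rivals.} Condition
on a fit value $t(v)=t$. The number of rivals is then a sum of independent
indicators. Since $v$ is good in $\kappa_v(t)$, its mean is at most
\[
\rho(|\Lambda(v)|-\sigma d)+f(v,t)\le\rho|\Lambda(v)|-\sigma\lambda^2+\lambda
\le|\Lambda_t(v)|-\sigma\lambda^2/2 .
\]
The mean is also at most $\rho k\le2\lambda^2$. By Chernoff's inequality, the event
has probability $e^{-\Omega(\lambda^2)}$.

\emph{Second: $v$ has more than $d/\lambda$ stray neighbors.} By (S1), each neighbor
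is stray with probability at most $pk/\lambda^4=O(\lambda^{-2})$, independently of
the others. By Hoeffding's inequality, the event has probability
$e^{-\Omega(d/\lambda^2)}$.

\emph{Third: (P2) fails for a test of $v$.} A fixed set $Y$ of size at most
$\Gamma d$ violates~\eqref{eq:test} with probability $e^{-\Omega(d/\lambda^2)}$,
again by Hoeffding's inequality. Averaging over $Y$ and applying Markov's inequality
shows that the event has probability at most $3d\,e^{-\Omega(d/\lambda^2)}$.

The union of the events at $v$ has probability $e^{-\Omega(\lambda^2)}$. It shares
variables only with the events at nodes within distance $2$ of $v$ in $F'$, and there
are $O(d^2)$ such nodes. Fact~\ref{f:lll} therefore gives values $t(\cdot)$ that
avoid all the events. In particular, (P2) holds.

\textbf{Coloring.}
Partition $S$ into classes according to the pair $(t(v),\kappa_v(t(v)))$. Each class
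lies in a piece, so it has weak diameter $\polylog n$. By Fact~\ref{f:seq}(a), we may
process the classes one by one. Within a class we follow the order of its piece, and
give $v$ a color from $\Lambda_{t(v)}(v)$ that no neighbor has taken.

To see that such a color exists, let $t=t(v)$, and suppose that a neighbor $u$ has
already taken $c\in\Lambda_t(v)$. Then $\tau_v(c)=t$ and $\tau_u(c)=t(u)$. If
$t(u)\ne t$, then (iii) holds. If $t(u)=t$ and $u$ is in another class, then (ii)
holds. Otherwise (i) holds. So $u$ is a rival, and $v$ has fewer than
$|\Lambda_t(v)|$ rivals.

\textbf{Loss of colors.}
By (S2), at most $\rho T|\Lambda(v)|+4d/\lambda$ colors of $\Lambda(v)$ have
$\tau_v(c)\ne0$. Any other color can only be taken by a stray neighbor, and there are
at most $d/\lambda$ of those. As $\rho T\le\delta$, this proves (P1).
\end{proof}

\subsection{From Bounded Degree to General Graphs}

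\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:orders}. Since $1-(1+\beta)\delta<1-\delta$, there is a constant
$w\ge3$ such that
\begin{equation}\label{eq:w}
4K\big(1-(1+\beta)\delta\big)^{w-1}\ \le\ \sigma:=\beta(1-\delta)^w .
\end{equation}
Let $\Gamma=4K^{w+1}$. At any moment, $U$ denotes the set of uncolored nodes, and
$\Lambda(v)$ denotes the set of colors in $[k]$ that no neighbor of $v$ has taken.

\textbf{Algorithm.}
For $i=\lfloor\log_2(2n)\rfloor$ down to $1-w$, \emph{step $i$} consists of two
parts.
\begin{enumerate}
\item Let $F$ be induced by the uncolored nodes with levels in $[i,i+w-1]$, and $F'$
by those with levels in $[i-1,i+w-1]$. Apply Lemma~\ref{lem:nibble}. The tests of $v$
are the random set $Q_\omega(v)\cap V(F)$, the set of its neighbors in $F$ of level
$\ell(v)$, and the set of its neighbors in $F$ of level $\ell(v)+1$.
\item \emph{Finish} level $i+w-1$: color its remaining nodes greedily in any order,
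using Fact~\ref{f:seq}(a).
\end{enumerate}
By (O4), $F'$ has maximum degree at most $\Gamma d$. We show by induction along the
execution that every node of $F$ is good with probability at least $1-\delta$ in
part~1, and that part~2 never runs out of colors.

\textbf{Neighbors on nearby levels.}
Fix a node $v$ of level $\ell$, and consider the execution for as long as $v$ is
uncolored. It belongs to $F$ in steps $\ell,\ell-1,\dots,\ell-w+1$. Level $\ell+1$ is
finished in step $\ell-w+2$, and level $\ell$ in step $\ell-w+1$. By (O4), $v$ starts
with at most $4Kd$ neighbors on each of these two levels. Both levels are in the
window during the $w-1$ steps $\ell,\dots,\ell-w+2$. So the two fixed tests of $v$
and~\eqref{eq:w} give:
\begin{itemize}
\item[$(*)$] Just before level $\ell+1$ or level $\ell$ is finished, $v$ has at most
$(\sigma+o(1))d$ uncolored neighbors on that level.
\end{itemize}

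\textbf{Slack.}
Let $\omega$ be independent of the execution, and define
\[
s_\omega(v)=|\Lambda(v)|-(1+2\beta)\,|Q_\omega(v)\cap U| .
\]
Call an outcome $\omega$ \emph{typical} if $|Q_\omega(v)|\le(1+\beta)d$ and the set
$Q_\omega(v)\cap V(F)$ satisfied~\eqref{eq:test} in every step so far in which $v$
belonged to $F$. By (O3) and (P2), $\omega$ is typical with probability at least
$1-\delta/2-w/d\ge1-\delta$. We claim that
\begin{equation}\label{eq:slack}
s_\omega(v)\ge3\sigma d\quad\text{for every typical $\omega$, until level $\ell$ is
finished.}
\end{equation}
Initially, $s_\omega(v)\ge k-(1+2\beta)(1+\beta)d\ge6\beta d-1$. By (O2), coloring a
neighbor of level at least $\ell+2$ cannot decrease $s_\omega(v)$. This accounts for
all steps $i\ge\ell+2$ and for finishing any level above $\ell+1$. The other changes
are as follows.
\begin{itemize}
\item In part~1 of step $\ell+1$, only neighbors of level $\ell+1$ cause a loss.
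There are at most $4d$ of them by (O4), and at most $8\delta d+o(d)$ get colored
by~\eqref{eq:test}.
\item In part~1 of step $\ell$, the loss is at most
$\delta k+o(d)\le2\delta d+o(d)$ by (P1). Since $10\delta=\beta$, we now have
$s_\omega(v)\ge(5\beta-o(1))d$.
\item In part~1 of a step $i\le\ell-1$, we have $Q_\omega(v)\cap U\subseteq V(F)$.
Indeed, the members of $Q_\omega(v)$ have level at least $\ell-1$, and all levels
above the window are finished. By (P1) and~\eqref{eq:test}, the new slack is at least
$(1-\delta)s_\omega(v)-o(d)$.
\item Finishing level $\ell+1$ costs at most $(\sigma+o(1))d$, by $(*)$.
\end{itemize}
The third case occurs fewer than $w$ times. So the slack stays at least
$(5\beta(1-\delta)^w-\sigma-o(1))d=(4\sigma-o(1))d$, which proves~\eqref{eq:slack}.

\textbf{Validity.}
By (O2), the neighbors in $F$ that precede $v$ in its cluster belong to
$Q_\omega(v)\cap U$. So~\eqref{eq:slack} implies that $v$ is good in every typical
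$\omega$, and Lemma~\ref{lem:nibble} applies. Just before level $\ell$ is finished, a
typical $\omega$ exists, and hence $|\Lambda(v)|\ge3\sigma d$. By $(*)$, this exceeds
the number of uncolored neighbors of $v$ on level $\ell$. So part~2 succeeds. After
step $1-w$ all levels are finished, and we have a proper $k$-coloring.

\textbf{Runtime.}
There are $O(\log n)$ steps. Each is fast and succeeds w.h.p., so
Fact~\ref{f:seq}(b) gives a fast deterministic algorithm.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The claim is trivial if $d>n$. Otherwise the proof above applies, since it only
requires the clusters of Fact~\ref{f:mpx} to be $d$-degenerate. Each of them lies in a
ball of radius $O(\xi^{-1}\log n)$, with an absolute implied constant.
\end{proof}

\appendix

\section{Roadmap of Appendix}
\begin{itemize}
\item Appendix~\ref{app:sync} proves Lemma~\ref{lem:sync}. We fix a rounding scheme,
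cover $F$ by pieces with few pieces at each node, give each node a slowly varying
distribution on pieces, and round these distributions.
\item Appendix~\ref{app:lower} proves the two lower bounds of $\Omega(n/d)$ rounds
mentioned above.
\end{itemize}

\section{Computing Synchronized Systems (Proof of Lemma~\ref{lem:sync})}
\label{app:sync}

Fix an instance $(F,\Lambda)$. All nodes in this section belong to $F$, and $B(x,r)$
is the ball of radius $r$ around $x$ in $F$. We use the parameters
\[
R=\lambda^{11},\qquad\theta=\lambda^{-12},\qquad q=\lambda^{25},\qquad
L=\lambda^{63},\qquad M=\lambda^{90}.
\]
Every ball of radius $R+1$ has at most $D:=d^{2(R+1)}$ nodes, and
$\ln D=O(\lambda^{12})$.

\subsection{Rounding Distributions}

Let $\mathcal Z$ be the set of probability distributions on $\{0\}\cup[M]$ whose
entries are multiples of $M^{-2}$. Then $|\mathcal Z|\le\exp(\lambda^{O(1)})$.

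\begin{lemma}[Correlated Rounding]\label{lem:round}
For every $m\ge\sqrt d$ there are maps $h_1,\dots,h_m:\mathcal Z\to\{0\}\cup[M]$ such
that, for all $z,z'\in\mathcal Z$ and $J\subseteq\{0\}\cup[M]$, each $h_s(z)$ lies in
the support of $z$, and
\[
|\{s:h_s(z)\in J\}|\le(z(J)+\lambda^{-5})m,\qquad
|\{s:h_s(z)\ne h_s(z')\}|\le(\|z-z'\|_1+\lambda^{-5})m .
\]
\end{lemma}

\begin{proof}
We use correlated sampling~\cite{KT02,Hol07}. Draw an infinite sequence of
independent uniform points $(a,y)\in(\{0\}\cup[M])\times[0,1]$. Let $h(z)$ be the
value $a$ of the first point with $y<z(a)$. Then $h(z)$ has distribution $z$. We can
have $h(z)\ne h(z')$ only if the first point below $\max(z,z')$ is not below
$\min(z,z')$, which has probability at most $\|z-z'\|_1$.

Take $m$ independent copies of $h$. By Hoeffding's inequality, each of the
$\exp(\lambda^{O(1)})$ required bounds fails with probability at most
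$\exp(-2m\lambda^{-10})$. A union bound finishes the proof.
\end{proof}

All nodes fix the same two such families, say the lexicographically first ones:
$(h_c)_{c\in[k]}$ for the colors, and $(h'_t)_{t\in[T]}$ for the groups.

A \emph{random splitting} is a map $g:[k]\to\{0\}\cup[T]$ whose values are
independent, each being equal to any given $t\in[T]$ with probability $\rho$. For a
node $v$, splittings $g_1,\dots,g_M$ and $z\in\mathcal Z$, put
\[
X_{v,z}=\{c\in\Lambda(v):h_c(z)\ne0\},\qquad
\Phi_{v,z}=\sum_{t=1}^T\Big|\,|\{c\in X_{v,z}:g_{h_c(z)}(c)=t\}|-\rho|X_{v,z}|\,\Big| .
\]
Let $\mathcal E_v$ be the event that $\Phi_{v,z}>3d/\lambda$ for some
$z\in\mathcal Z$. Suppose that $g_1,\dots,g_M$ are independent random splittings. For
fixed $z$, the values $g_{h_c(z)}(c)$ are then independent, and changing one of them
changes $\Phi_{v,z}$ by at most $2$. Also
$\mathbb E\,\Phi_{v,z}\le T\sqrt{\rho k}\le2d/\lambda$. McDiarmid's inequality and a
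union bound over $\mathcal Z$ give
\begin{equation}\label{eq:E}
\Pr[\mathcal E_v]\le e^{-\Omega(d/\lambda^2)} .
\end{equation}

\subsection{A Cover with Few Pieces at Each Node}

A \emph{demand} is a tuple $(x,y_1,\dots,y_q)$ with $y_1,\dots,y_q\in B(x,R+1)$, where
repetitions are allowed. A piece \emph{serves} the demand if it contains all its
nodes, and $y_i$ is bad in the piece for at most $4\delta q$ indices $i$.

\begin{lemma}[Cover]\label{lem:cover}
A fast randomized algorithm w.h.p.\ computes a family of pieces, each with a label in
$[M]$ and a splitting, such that the following hold.
\begin{itemize}
\item[(C1)] Every demand is served by some piece.
\item[(C2)] Every node lies in at most $L$ pieces, and these have distinct labels.
\item[(C3)] Let $v$ be a node, and let $g_a$ be the splitting of the piece with label
$a$ that contains $v$. Then $\Phi_{v,z}\le3d/\lambda$ for every $z\in\mathcal Z$ that
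is supported on $0$ and the labels of the pieces containing $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The algorithm works in phases, and at first all demands are \emph{open}. Every node
$v$ maintains a number $p_v$. It is the probability of $\mathcal E_v$ when $g_a$ is
fixed as in (C3) for the labels of the current pieces at $v$, and the other $g_a$ are
independent random splittings.

\textbf{One phase.}
Draw a fresh sample of $\omega$. Every cluster independently draws a uniform label and
a random splitting. A node $v$ \emph{accepts} its cluster if no piece at $v$ has this
label, and fixing the splitting for this label would multiply $p_v$ by at most $d$. An
open demand is \emph{ready} if its nodes lie in one cluster, they all accept it, and
$y_i$ is bad for at most $4\delta q$ indices $i$.

Next we prune. Let $\mathrm{open}(v)$ be the number of open demands that contain $v$.
While some node $v$ lies in at least one but fewer than $\mathrm{open}(v)/(4(q+1))$
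ready demands, declare these demands not ready. When this stops, every cluster that
still has ready demands forms a new piece from their nodes. The piece gets the label
and the splitting of the cluster. It serves those demands, and we close them.

\textbf{Few pieces.}
A node lies in at most $(q+1)D^q$ demands. It joins a piece only if
$\mathrm{open}(v)\ge1$, and then $\mathrm{open}(v)$ is multiplied by at most
$1-1/(4(q+1))$. So it joins at most
\[
1+4(q+1)\ln\big((q+1)D^q\big)=O(\lambda^{62})\le L
\]
pieces. Together with the acceptance rule, this gives (C2). By~\eqref{eq:E}, we always
have $p_v\le d^Le^{-\Omega(d/\lambda^2)}<1$. Hence $\mathcal E_v$ fails for some choice
of the splittings that are not fixed. For $z$ as in (C3), the value $\Phi_{v,z}$ does
not depend on that choice. This gives (C3).

\textbf{Progress.}
Condition on the earlier phases, and consider an open demand. By (O1), its nodes fail
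to lie in one cluster with probability at most $q(R+1)\xi=o(1)$. A node sees a
repeated label with probability at most $L/M$. Given a new label, the updated value of
$p_v$ has expectation $p_v$, so it exceeds $dp_v$ with probability at most $1/d$. Thus
some node of the demand refuses with probability at most $(q+1)(L/M+1/d)=o(1)$. Finally,
each $y_i$ is bad with probability at most $\delta$, so more than $4\delta q$ of them
are bad with probability at most $1/4$. Altogether, the demand is ready before pruning
with probability at least $1/2$.

Suppose that $m$ demands are open. Each node triggers pruning at most once, and
$\sum_v\mathrm{open}(v)\le(q+1)m$. So pruning removes at most $m/4$ ready demands, and
the phase closes at least $m/4$ demands in expectation. There are at most $nD^q$
demands. By Markov's inequality, all of them are closed w.h.p.\ after
$O(\log n+q\ln D)=\polylog n$ phases. This gives (C1).

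\textbf{Runtime.}
Every ready demand lies in a single cluster, so each cluster can prune on its own. For
this it needs only information from within distance $\polylog n$. Hence each phase is
fast.
\end{proof}

\subsection{Slowly Varying Distributions}

From now on, ``piece'' refers to the family from Lemma~\ref{lem:cover}. For a piece $C$
and a node $y$, define the penalty
\[
\pen(C,y)=\begin{cases}
1/\theta&\text{if }y\notin C,\\
1/\delta&\text{if $y\in C$ and $y$ is bad in $C$},\\
0&\text{otherwise.}
\end{cases}
\]
For a distribution $\nu$ on pieces, let $\pen(\nu,y)=\sum_C\nu(C)\pen(C,y)$.

\begin{lemma}[Smoothing]\label{lem:smooth}
A fast algorithm gives every node $x$ a distribution $\nu_x$ on pieces such that
$\pen(\nu_x,y)\le5$ for all $y\in B(x,1)$, and $\|\nu_x-\nu_y\|_1\le\lambda^{-5}$ for
every edge $xy$ of $F$.
\end{lemma}

\begin{proof}
For $0\le r\le R+1$, let $\mathcal K_r(x)$ be the set of distributions $\nu$ that are
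supported on pieces meeting $B(x,R+1-r)$ and satisfy $\pen(\nu,y)\le5$ for all
$y\in B(x,r)$. These sets are convex and compact, and
\begin{equation}\label{eq:nest}
\mathcal K_{r+1}(y)\subseteq\mathcal K_r(x)\qquad\text{whenever }y\in B(x,1).
\end{equation}

\textbf{The sets are nonempty.}
By~\eqref{eq:nest}, it suffices to consider $\mathcal K_{R+1}(x)$. Suppose that it is
empty. By the minimax theorem, there is a distribution $\mu$ on $B(x,R+1)$ such that
$\mathbb E_{y\sim\mu}\pen(C,y)>5$ for every piece $C\ni x$. Draw $y_1,\dots,y_q$
independently from $\mu$. Penalties lie in $[0,1/\theta]$, so Hoeffding's inequality
gives, for each such $C$,
\[
\Pr\Big[\frac1q\sum_i\pen(C,y_i)\le4\Big]\le e^{-2q\theta^2}=e^{-2\lambda}<1/L .
\]
By (C2), there is thus a demand $(x,y_1,\dots,y_q)$ on which every piece containing $x$
has average penalty greater than $4$. But a piece that serves this demand contains $x$
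and has average penalty at most $4$. This contradicts (C1).

\textbf{Maximizing entropy.}
Let $m_r(x)$ be the element of $\mathcal K_r(x)$ of maximum entropy $H$, measured with
natural logarithms, and put $H_r(x)=H(m_r(x))$. The Pythagorean inequality for relative
entropy and Pinsker's inequality~\cite{CT06} give
\begin{equation}\label{eq:pinsker}
\|\nu-m_r(x)\|_1^2\le2\big(H_r(x)-H(\nu)\big)\qquad\text{for all }\nu\in\mathcal K_r(x).
\end{equation}
The distribution $m_0(x)$ is supported on at most $LD$ pieces. All but $5\theta$ of its
mass is on the at most $L$ pieces that contain $x$. Therefore
\[
H_0(x)\le\ln2+\ln L+5\theta\ln(LD)=O(\ln\lambda).
\]

\textbf{Averaging over the radius.}
Let $\nu_x=\frac1R\sum_{r=1}^Rm_r(x)$. It belongs to $\mathcal K_1(x)$, which gives the
bound on penalties. Let $xy$ be an edge and $r\in[R]$. By~\eqref{eq:nest}, both
$\mathcal K_r(x)$ and $\mathcal K_r(y)$ contain $\mathcal K_{r+1}(x)$ and are contained
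in $\mathcal K_{r-1}(x)$. So $m_r(x)$ and $m_r(y)$ lie in $\mathcal K_{r-1}(x)$ and have
entropy at least $H_{r+1}(x)$. Comparing both with $m_{r-1}(x)$
by~\eqref{eq:pinsker} gives
\[
\|m_r(x)-m_r(y)\|_1\le2\sqrt{2\big(H_{r-1}(x)-H_{r+1}(x)\big)} .
\]
The differences $H_{r-1}(x)-H_{r+1}(x)$ sum to at most $2H_0(x)$ over $r\in[R]$. By the
Cauchy--Schwarz inequality,
\[
\|\nu_x-\nu_y\|_1\le4\sqrt{H_0(x)/R}\le\lambda^{-5}.
\]
Finally, $\nu_x$ is determined by $B(x,R+1)$ and the pieces that meet it, so it can be
computed fast.
\end{proof}

\subsection{Assembling the System}

\begin{proof}[Proof of Lemma~\ref{lem:sync}]
For each node $v$, define $z_v\in\mathcal Z$ as follows. If a piece $C\ni v$ has label
$a$, let $z_v(a)=\lfloor M^2\nu_v(C)\rfloor/M^2$. Let $z_v(a)=0$ for all other
$a\in[M]$, and put the remaining mass on $0$. Then $z_v(0)\le5\theta+1/M\le6\theta$. The
$\ell_1$ distance between $z_v$ and the distribution of the label of a piece drawn from
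$\nu_v$ is $2z_v(0)$. Hence, for every edge $uv$ of $F$,
\[
\|z_u-z_v\|_1\le\lambda^{-5}+24\theta .
\]

The \emph{owner} of a color $c$ at $v$ is the piece containing $v$ with label
$h_c(z_v)$, or $\bot$ if $h_c(z_v)=0$. Let $\tau_v(c)$ be the value at $c$ of the
owner's splitting, or $0$ if the owner is $\bot$. In the same way, let $\kappa_v(t)$ be
the piece containing $v$ with label $h'_t(z_v)$, or $\bot$ if $h'_t(z_v)=0$.

\textbf{Property (S1).}
Let $uv$ be an edge. Let $J$ consist of $0$ and the labels of the pieces that contain
$u$ but not $v$. Since $\pen(\nu_u,v)\le5$, we have $z_u(J)\le11\theta$. If
$h_c(z_u)=h_c(z_v)\notin J$, then $c$ has the same owner at $u$ and at $v$, by (C2), and
so $\tau_u(c)=\tau_v(c)$. By Lemma~\ref{lem:round}, the fraction of other colors is at
most $3\lambda^{-5}+35\theta\le\lambda^{-4}$. The same argument applies to $\kappa_u$
and $\kappa_v$.

\textbf{Property (S2).}
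By (C3), we have $\sum_t\big||\Lambda_t(v)|-\rho|X_{v,z_v}|\big|\le3d/\lambda$. By
Lemma~\ref{lem:round} with $J=\{0\}$, we have
$|\Lambda(v)\setminus X_{v,z_v}|\le(6\theta+\lambda^{-5})k\le d/\lambda$. Since
$\rho T\le1$, (S2) follows.

\textbf{Property (S3).}
Let $J$ consist of $0$ and the labels of the pieces at $v$ in which $v$ is bad. Since
$\pen(\nu_v,v)\le5$, we have $z_v(J)\le6\theta+5\delta$. By Lemma~\ref{lem:round}, at
most $6\delta T$ indices $t$ have $h'_t(z_v)\in J$.
\end{proof}

\section{Lower Bounds for Exact Colorings and for Rankings}\label{app:lower}

The following bounds are standard indistinguishability arguments in the style
of~\cite{Lin92}, and we include them for completeness. Let $P_n^d$ be the graph on
positions $1,\dots,n$ in which two positions are adjacent if they differ by at most $d$.
It is $d$-degenerate.

\begin{theorem}
Let $d\ge1$ and $n\ge20(r+1)d$, and consider a deterministic $r$-round algorithm on
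$P_n^d$.
\begin{enumerate}
\item For some assignment of identifiers, it does not output a proper $(d+1)$-coloring.
\item If it outputs an integer rank at each node, then for some assignment of
identifiers, some node has $2d$ neighbors whose rank is at least its own.
\end{enumerate}
\end{theorem}

\begin{proof}
The output of a node depends only on the identifiers within $(r+1)d\le n/20$ positions
of it.

For the first claim, note that in a proper $(d+1)$-coloring, two positions have the same
color exactly when they are congruent modulo $d+1$. Take $i=\lfloor n/4\rfloor$ and the
least $j\ge3n/4$ congruent to $i$. Move the identifier at position $\lfloor n/2\rfloor$
to the end of the path. The nodes that were at $i$ and $j$ keep their outputs, but their
positions are no longer congruent. So the algorithm fails on one of the two assignments.

For the second claim, run the algorithm on the $d$-th power of an $n$-cycle. This is
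well defined, since every view there also occurs in $P_n^d$. A node of minimum rank has
$2d$ neighbors whose rank is at least its own. Cutting the cycle opposite this node gives
a copy of $P_n^d$ in which the node and its neighbors have the same outputs.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABBE19} P.~Aboulker, M.~Bonamy, N.~Bousquet, L.~Esperet. Distributed coloring
in sparse graphs with fewer colors. \emph{Electron. J. Combin.} 26(4), 2019.
\bibitem{BKO21} A.~Balliu, F.~Kuhn, D.~Olivetti. Improved distributed fractional
coloring algorithms. \emph{OPODIS}, 2021.
\bibitem{BE10} L.~Barenboim, M.~Elkin. Sublogarithmic distributed MIS algorithm for
sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing} 22, 2010.
\bibitem{BCG20} S.~K.~Bera, A.~Chakrabarti, P.~Ghosh. Graph coloring via degeneracy in
streaming and other space-conscious models. \emph{ICALP}, 2020. arXiv:1905.00566.
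\bibitem{Bro97} A.~Broder. On the resemblance and containment of documents.
\emph{Compression and Complexity of Sequences}, 1997.
\bibitem{CR24} X.~Coiteux-Roy et al. No distributed quantum advantage for approximate
graph coloring. \emph{STOC}, 2024.
\bibitem{CT06} T.~Cover, J.~Thomas. \emph{Elements of Information Theory}, 2nd ed.,
Section~11.6. Wiley, 2006.
\bibitem{GHK18} M.~Ghaffari, D.~Harris, F.~Kuhn. On derandomizing local distributed
algorithms. \emph{FOCS}, 2018.
\bibitem{GK21} M.~Ghaffari, F.~Kuhn. Deterministic distributed vertex coloring: simpler,
faster, and without network decomposition. \emph{FOCS}, 2021.
\bibitem{GKM17} M.~Ghaffari, F.~Kuhn, Y.~Maus. On the complexity of local distributed
graph problems. \emph{STOC}, 2017.
\bibitem{GL17} M.~Ghaffari, C.~Lymouri. Simple and near-optimal distributed coloring for
sparse graphs. \emph{DISC}, 2017.
\bibitem{GLZZ26} L.~Guo, K.~Li, J.~Zhang, J.~Zhu. Nuclear dimension of uniform Roe
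algebras. arXiv:2611.18311, 2026.
\bibitem{Hol07} T.~Holenstein. Parallel repetition: simplifications and the no-signaling
case. \emph{STOC}, 2007.
\bibitem{KT02} J.~Kleinberg, \'E.~Tardos. Approximation algorithms for classification
problems with pairwise relationships. \emph{J. ACM} 49(5), 2002.
\bibitem{KZ22} C.~Konrad, V.~Zamaraev. Distributed minimum vertex coloring and maximum
independent set in chordal graphs. \emph{Theoret. Comput. Sci.} 922, 2022.
\bibitem{LLP26} K.~Lakis, J.~Lengler, A.~Pittet. Distributed colouring with
$\frac43\chi$ colours for hyperbolic random graphs. arXiv:2607.20360, 2026.
\bibitem{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J.
Comput.} 21(1), 1992.
\bibitem{MPX13} G.~Miller, R.~Peng, S.~C.~Xu. Parallel graph decompositions using random
shifts. \emph{SPAA}, 2013.
\bibitem{MR02} M.~Molloy, B.~Reed. \emph{Graph Colouring and the Probabilistic Method}.
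Springer, 2002.
\bibitem{MT10} R.~Moser, G.~Tardos. A constructive proof of the general Lov\'asz Local
Lemma. \emph{J. ACM} 57(2), 2010.
\bibitem{Oza12} N.~Ozawa. Metric spaces with subexponential asymptotic dimension growth.
\emph{Internat. J. Algebra Comput.} 22(2), 2012.
\bibitem{RG20} V.~Rozho\v{n}, M.~Ghaffari. Polylogarithmic-time deterministic network
decomposition and distributed derandomization. \emph{STOC}, 2020.
\end{thebibliography}

\end{document}
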